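\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Short-time decay of hypocoercive and hypocontractive systems\\ via one orthogonal polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

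\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the sharp short-time expansion of the propagator norm of a bounded semi-dissipative operator on a Hilbert space, and for its counterpart for the implicit midpoint rule, which is due to Arnold, Egger, Mehrmann and Nigsch. Both expansions are obtained from one lemma. A change of the initial value that is close to the identity splits the dissipated energy into two orthogonal parts, and the upper and the lower bound are read off from the same formula. The equality of the hypocoercivity and the hypocontractivity index is reduced to a change of basis in a space of polynomials. As a by-product, the discrete expansion is extended to any fixed number of time steps.
\end{abstract}

\section{Introduction}

We consider the linear evolution equation
\begin{equation}\label{ode}
  \dot x=-Bx,\qquad x(0)=x^0,
\end{equation}
for a bounded operator $B$ on a Hilbert space whose Hermitian part $B_H$ is positive semidefinite. Alongside it we consider the implicit midpoint rule with step size $\tau>0$,
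\begin{equation}\label{cayley}
  x_{k+1}=D_\tau x_k,\qquad D_\tau:=\big(I+\tfrac\tau2B\big)^{-1}\big(I-\tfrac\tau2B\big),
\end{equation}
where $D_\tau$ is the \emph{scaled Cayley transform} of $-B$. If $B_H$ is not coercive, some solutions lose energy very slowly at first. This delay is measured by the hypocoercivity index $m$ of $B$: with an explicit constant $c>0$,
\begin{equation}\label{both}
  \norm{e^{-tB}}=1-c\,t^{2m+1}+o(t^{2m+1}),\qquad
  \norm{D_\tau^{m+1}}=1-(2m+1)!\,c\,\tau^{2m+1}+o(\tau^{2m+1}),
\end{equation}
whereas $\norm{D_\tau^k}=1$ for $k\le m$.

The first expansion goes back to \cite{AAC} for matrices and to \cite{AAMN} for operators. Arnold, Egger, Mehrmann and Nigsch \cite{AEMN} shortened its proof, established the second expansion, and carried the invariance of the index under \eqref{cayley} from matrices \cite{AAM} over to operators. Theirs is the simplest proof of \eqref{both} that we know of. It expands the squared norm as a Cauchy product. The lower bound comes from test vectors, whose contributions are sorted by their order. The upper bound comes from an induction on the decay of almost maximizing vectors, and the constant from the inverse of the Hilbert matrix. The whole scheme is then repeated for $D_\tau$, with multi-indices and a second minimization problem.

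In this paper all of these steps are replaced by Lemma~\ref{lem:key}. The test vectors of \cite{AEMN} have the form $x=q(tB)y$ with a polynomial $q$, $q(0)=1$. Since $q(tB)=I+\cO(t)$, \emph{every} vector has this form, and so we use the ansatz as a change of variables. We choose $q$ such that, in the energy identity, the term of order $t^m$ is orthogonal to all terms of lower order. The theorem of Pythagoras then gives both bounds. Continuous and discrete time differ only in the measure with respect to which orthogonality is taken.

Several ingredients are known. The energy identity expresses the loss of energy by an observability Gramian; see \cite{RG} for a recent use of this in hypocoercivity. For matrices, the short-time behavior of such Gramians is the subject of Seidman's theorem on fast controls \cite{Sei}, see also \cite[\S1.2]{Mar}, and two-term expansions for a single input are derived in \cite{TZ}. The proofs in \cite{Mar,TZ} decompose a finite-dimensional state space along its Krylov subspaces, which is not needed here. Orthogonalization is used for related purposes in the energy laws of \cite{SWW} and in the flat limit of kernel matrices \cite{BU}. The polynomials that occur below are those of Legendre and the discrete ones of Chebyshev, with their classical Rodrigues formulas \cite{Sze}. Our proofs do not rely on any of the cited results.

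Section~\ref{sec:not} fixes the notation and states the continuous-time theorem, which is proved in Section~\ref{sec:cont}. The two indices are compared in Section~\ref{sec:index}, and Section~\ref{sec:disc} treats the expansion for the midpoint rule.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $\HH\ne\{0\}$ is a complex Hilbert space with unit sphere $\Sph$, and $\B(\HH)$ is the algebra of its bounded operators. For a measure $\nu$ on $\R$ and a scalar or $\HH$-valued function $u$ we put $\norm{u}_\nu^2:=\int\norm{u(s)}^2\,d\nu(s)$. The terminology is that of \cite{AEMN}.

\begin{definition}
Let $B,D\in\B(\HH)$ and $B_H:=\frac12(B+B^*)$.
\begin{enumerate}
\item $-B$ is \emph{semi-dissipative} if $B_H\ge0$, and $D$ is \emph{semi-contractive} if $\norm{D}\le1$.
\item $B$ is \emph{hypocoercive} if $\norm{e^{-tB}}$ decays exponentially as $t\to\infty$, and $D$ is \emph{hypocontractive} if $\norm{D^k}$ decays exponentially as $k\to\infty$.
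\item For $B_H\ge0$, the \emph{hypocoercivity index} (HC-index) of $B$ is the least $m\in\N_0$, if there is one, such that $\sum_{k=0}^m(B^*)^kB_HB^k\ge\kappa I$ for some $\kappa>0$.
\item For $\norm D\le1$, the \emph{hypocontractivity index} (dHC-index) of $D$ is the least $m\in\N_0$, if there is one, such that $\sum_{k=0}^m(D^*)^k(I-D^*D)D^k\ge\kappa I$ for some $\kappa>0$.
\end{enumerate}
\end{definition}

The sum in (iv) telescopes to $I-(D^*)^{m+1}D^{m+1}$. Hence the dHC-index is the least $m$ with $\norm{D^{m+1}}<1$, and it exists exactly if the semi-contractive operator $D$ is hypocontractive.

For $B_H\ge0$ we write
\[
  C:=\sqrt{B_H},\qquad r_n(y):=\max_{0\le k<n}\norm{CB^ky}\quad(n\in\N),\qquad r_0:=0 .
\]
Then the HC-index is the least $m$ with $\inf_\Sph r_{m+1}>0$. For this $m$ we have $\inf_\Sph r_m=0$, so we can define
\begin{equation}\label{gamma}
  \gamma(\delta):=\inf\big\{\norm{CB^my}:\ y\in\Sph,\ r_m(y)\le\delta\big\}\quad(\delta>0),\qquad
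  \gamma:=\lim_{\delta\to0+}\gamma(\delta).
\end{equation}
The limit exists because $\gamma(\delta)$ is nonincreasing in $\delta$ and bounded by $\norm{CB^m}$. It is positive because $\gamma(\delta)\ge\inf_\Sph r_{m+1}$ whenever $\delta<\inf_\Sph r_{m+1}$.

With this notation, the continuous-time result \cite[Theorem 3.8]{AEMN} reads as follows.

\begin{theorem}\label{th:cont}
Let $-B\in\B(\HH)$ be semi-dissipative. The following statements are equivalent:
\begin{enumerate}
\item $B$ has an HC-index $m\in\N_0$.
\item There are $a,c>0$ such that $\norm{e^{-tB}}=1-ct^a+o(t^a)$ for $t\to0+$.
\item $B$ is hypocoercive.
\end{enumerate}
If they hold, then
\begin{equation}\label{const}
  a=2m+1,\qquad c=\frac{\gamma^2}{(2m+1)!\binom{2m}{m}} .
\end{equation}
\end{theorem}

\section{Continuous-time systems: short-time decay by orthogonality}\label{sec:cont}

In this section $-B$ is semi-dissipative. Integrating $\frac{d}{ds}\norm{e^{-stB}x}^2=-2t\norm{Ce^{-stB}x}^2$ gives the energy identity
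\begin{equation}\label{energy-c}
  \norm{x}^2-\norm{e^{-tB}x}^2=2t\int_0^1\norm{Ce^{-stB}x}^2\,ds .
\end{equation}
The following lemma turns an identity of this type into an expansion of the norm. It allows for a general measure $\nu$ and two functions $h$ and $b$, so that it also covers the midpoint rule.

\begin{lemma}\label{lem:key}
Let $B$ have HC-index $m$. Let $\nu$ be a finite measure on $\R$ whose support is compact and has more than $m$ points. Let $g$ be a real polynomial with leading term $(-s)^m/m!$ that is orthogonal in $L^2(\nu)$ to all polynomials of degree less than $m$. Let $h(z)=1+\cO(z)$ and $b(z)=z+\cO(z^2)$ be real power series that converge near $0$. If $U(t)\in\B(\HH)$ satisfies
\begin{equation}\label{energy}
  \norm{x}^2-\norm{U(t)x}^2=2t\int\norm{Ce^{-s\,b(tB)}h(tB)x}^2\,d\nu(s)
\end{equation}
for all $x\in\HH$ and all small $t>0$, then
\[
  \norm{U(t)}=1-\norm{g}_\nu^2\,\gamma^2\,t^{2m+1}+o(t^{2m+1})\qquad\text{for }t\to0+ .
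\]
More precisely, the remainder is $\cO\big(t^{2m+1}[\,t+\gamma-\gamma(Kt)\,]\big)$ for some $K>0$.
\end{lemma}

\begin{proof}
Put $d:=\norm g_\nu>0$, and let $\sigma_h(t)\ge0$ be the square root of the infimum over $x\in\Sph$ of the integral in \eqref{energy}. Thus $\norm{U(t)}^2=1-2t\,\sigma_h(t)^2$.

\emph{Step 1: Change of variables.}
Write $e^{-s\,b(z)}=\sum_k e_k(s)z^k$. Since $b(z)^j=z^j+\cO(z^{j+1})$, the coefficient $e_k$ is a polynomial with leading term $(-s)^k/k!$. Hence $g=\sum_{j=0}^mq_je_{m-j}$ with real $q_j$ and $q_0=1$. With $q(z):=\sum_{j=0}^mq_jz^j$ this means
\begin{equation}\label{fk}
  e^{-s\,b(z)}q(z)=\sum_{k=0}^\infty f_k(s)z^k,\qquad \deg f_k=k,\qquad f_m=g .
\end{equation}
The operators $h(tB)$ and $q(tB)$ are both $I+\cO(t)$. For small $t$, the substitution $h(tB)x=q(tB)y$ is therefore a bijection of $\HH$ that changes norms by a factor $1+\cO(t)$. Consequently $\sigma_h(t)=(1+\cO(t))\,\sigma_q(t)$, where $\sigma_q$ is defined with $q$ in place of $h$.

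\emph{Step 2: Pythagoras.}
By \eqref{fk} and Cauchy's estimates we have, uniformly for $y\in\Sph$ and $s\in\operatorname{supp}\nu$,
\[
  Ce^{-s\,b(tB)}q(tB)y=u_{t,y}(s)+t^mg(s)\,CB^my+\cO(t^{m+1}),\qquad
  u_{t,y}(s):=\sum_{k<m}t^kf_k(s)\,CB^ky .
\]
As a polynomial in $s$, the function $u_{t,y}$ has degree less than $m$, so it is orthogonal to the second term. Hence $\sigma_q(t)=t^m\omega(t)+\cO(t^{m+1})$, where $\omega(t)\ge0$ is given by
\begin{equation}\label{omega}
  \omega(t)^2=\inf_{y\in\Sph}\Big(t^{-2m}\norm{u_{t,y}}_\nu^2+d^2\norm{CB^my}^2\Big).
\end{equation}

\emph{Step 3: The two bounds.}
The first term in \eqref{omega} is a penalty for the constraint in \eqref{gamma}. Indeed, there are $\alpha,\beta>0$ with
\[
  \alpha\,t^{m-1}r_m(y)\le\norm{u_{t,y}}_\nu\le\beta\,r_m(y)\qquad\text{for }y\in\HH,\ 0<t\le1 .
\]
The right inequality is the triangle inequality. For the left one, note that $f_0,\dots,f_{m-1}$ are linearly independent in $L^2(\nu)$, and that their dual basis $(f_k^*)$ gives $t^kCB^ky=\int f_k^*\,u_{t,y}\,d\nu$. (For $m=0$ all three expressions vanish.)

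For fixed $t$, restrict the infimum in \eqref{omega} to $r_m(y)\le\delta$ and let $\delta\to0+$. This gives $\omega(t)\le d\gamma$. Conversely, let $K:=d\gamma/\alpha$ and $y\in\Sph$. If $r_m(y)>Kt$, the first term in \eqref{omega} is at least $d^2\gamma^2$. Otherwise the second term is at least $d^2\gamma(Kt)^2$. Thus
\[
  d\,\gamma(Kt)\le\omega(t)\le d\,\gamma .
\]
Altogether $t^{-m}\sigma_h(t)=d\gamma+\cO\big(t+\gamma-\gamma(Kt)\big)$. Inserting this into $\norm{U(t)}=1-t\,\sigma_h(t)^2+\cO(t^{4m+2})$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
(i)$\implies$(ii) and \eqref{const}: By \eqref{energy-c}, the operator $U(t)=e^{-tB}$ satisfies \eqref{energy} with $h=1$, $b(z)=z$ and the Lebesgue measure $\nu$ on $[0,1]$. The Legendre polynomial
\[
  g(s):=\frac1{(2m)!}\,\frac{d^m}{ds^m}\big[s^m(1-s)^m\big]
\]
has leading term $(-s)^m/m!$. For a polynomial $p$ of degree at most $m$, the derivative $p^{(m)}$ is a constant, and $m$ integrations by parts give
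\[
  \int_0^1g\,p\,ds=\frac{(-1)^mp^{(m)}}{(2m)!}\int_0^1s^m(1-s)^m\,ds=\frac{(-1)^mp^{(m)}}{(2m+1)!\binom{2m}{m}} .
\]
This vanishes if $\deg p<m$, and for $p=g$ it yields $\norm g_\nu^{-2}=(2m+1)!\binom{2m}m$. Now apply Lemma~\ref{lem:key}.

(ii)$\implies$(iii): There is $t_0>0$ with $\theta:=\norm{e^{-t_0B}}<1$. Since $\norm{e^{-tB}}\le1$ for $t\ge0$ by \eqref{energy-c}, it follows that $\norm{e^{-tB}}\le\theta^{\lfloor t/t_0\rfloor}$.

(iii)$\implies$(i): If $B$ has no HC-index, there are $y_n\in\Sph$ with $r_n(y_n)\le1/n$. For fixed $t>0$ we then have
\[
  \sup_{0\le s\le1}\norm{Ce^{-stB}y_n}\le\frac{e^t}{n}+\norm C\sum_{k\ge n}\frac{(t\norm B)^k}{k!}\longrightarrow0\qquad(n\to\infty).
\]
By \eqref{energy-c}, $\norm{e^{-tB}}=1$ for all $t>0$, so $B$ is not hypocoercive.
\end{proof}

The sharper statement for matrices \cite[Corollary 3.9]{AEMN} follows from the remainder in Lemma~\ref{lem:key}. The analyticity of $t\mapsto\norm{e^{-tB}}$, which is used in \cite{AEMN}, is not required.

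\begin{corollary}\label{cor:matrix}
Let $\dim\HH<\infty$, let $B$ have HC-index $m$, and let $\mathcal N:=\{y\in\HH: CB^ky=0\text{ for }0\le k<m\}$. Then $\gamma=\min_{y\in\mathcal N\cap\Sph}\norm{CB^my}$, and the remainders in Lemma~\ref{lem:key} and Theorem~\ref{th:cont} are $\cO(t^{2m+2})$.
\end{corollary}

\begin{proof}
As $\Sph$ is compact and $\inf_\Sph r_m=0$, the set $\mathcal N\cap\Sph$ is nonempty. So the minimum exists, and we call it $\gamma_0$. Clearly $\gamma(\delta)\le\gamma_0$. Let $P$ be the orthogonal projection onto $\mathcal N$. The seminorm $r_m$ has kernel $\mathcal N$ and is a norm on $\mathcal N^\perp$, so $\norm{y-Py}\le L\,r_m(y)$ for some $L>0$. For $y\in\Sph$ with $r_m(y)\le\delta$ we obtain
\[
  \norm{CB^my}\ge\gamma_0\norm{Py}-\norm{CB^m}L\delta\ge\gamma_0-\big(\gamma_0+\norm{CB^m}\big)L\delta .
\]
Hence $\gamma=\gamma_0$ and $\gamma-\gamma(Kt)=\cO(t)$.
\end{proof}

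\section{Equality of the two indices under the Cayley transform}\label{sec:index}

We first derive the discrete energy identity, cf.\ \cite[Lemma 5.4]{AEMN}. Whenever $I+\frac\tau2B$ is invertible and $x=(I+\frac\tau2B)y$, we have
\begin{equation}\label{onestep}
  \norm x^2-\norm{D_\tau x}^2=\norm{y+\tfrac\tau2By}^2-\norm{y-\tfrac\tau2By}^2=2\tau\langle B_Hy,y\rangle .
\end{equation}
Thus $D_\tau$ is semi-contractive exactly if $B_H\ge0$. If $B_H\ge0$, then $I+\frac\tau2B$ is invertible for all $\tau>0$ by the Lax--Milgram lemma, and summing \eqref{onestep} along a trajectory gives
\begin{equation}\label{energy-d}
  \norm x^2-\norm{D_\tau^nx}^2=2\tau\sum_{j=0}^{n-1}\norm{CD_\tau^j(I+\tfrac\tau2B)^{-1}x}^2,\qquad n\in\N .
\end{equation}

The next result is \cite[Theorems 4.12 and 4.14]{AEMN}. We clear denominators as is done there. A change of basis then replaces the operator inequality \cite[Lemma 4.10]{AEMN} and the induction on the index.

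\begin{theorem}\label{th:index}
Let $\tau>0$ and $m\in\N_0$.
\begin{enumerate}
\item If $-B\in\B(\HH)$ is semi-dissipative and $B$ has HC-index $m$, then $D_\tau$ is semi-contractive and hypocontractive, with dHC-index $m$.
\item If $D\in\B(\HH)$ is semi-contractive with dHC-index $m$, then $B:=\frac2\tau(I-D)(I+D)^{-1}$ satisfies $B_H\ge0$ and is hypocoercive, with HC-index $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_H\ge0$ and $n\in\N$. For $x=(I+\frac\tau2B)^ny$, the sum in \eqref{energy-d} equals
\[
  \sum_{j=0}^{n-1}\norm{Cp_j(B)y}^2,\qquad p_j(z):=(1-\tfrac\tau2z)^j(1+\tfrac\tau2z)^{n-1-j}.
\]
The quotients $p_j/p_0$ are distinct powers of a nonconstant rational function. So the $p_j$ are linearly independent and form a basis of the polynomials of degree less than $n$. Expressing this basis by the monomials, and vice versa, shows that the sum lies between two positive multiples of $r_n(y)^2$. As $\norm x$ and $\norm y$ are comparable as well,
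\begin{equation}\label{equiv}
  \norm{D_\tau^n}<1\iff\inf_\Sph r_n>0 .
\end{equation}
By the description of the two indices in Section~\ref{sec:not}, this proves (i).

In (ii), $I+D$ is invertible since $\norm{D^{m+1}}<1$. From $I+\frac\tau2B=2(I+D)^{-1}$ and $I-\frac\tau2B=2D(I+D)^{-1}$ we get $D=D_\tau$. Hence $B_H\ge0$ by \eqref{onestep}, the HC-index is $m$ by \eqref{equiv}, and $B$ is hypocoercive by Theorem~\ref{th:cont}.
\end{proof}

For the other $\theta$-methods, a positive index is not preserved \cite{AE}.

\section{Discrete-time systems: short-time decay of the midpoint rule}\label{sec:disc}

Let $B$ have HC-index $m$ and put $\Phi(t):=\norm{e^{-tB}}$. The \emph{Peano derivatives} $\Phi_{(j)}(0)$ are defined by $\Phi(t)=\sum_{j=0}^{2m+1}\Phi_{(j)}(0)\,t^j/j!+o(t^{2m+1})$ for $t\to0+$; they exist by Theorem~\ref{th:cont}. Following \cite{AEMN}, we compare them with the symmetric differences of the grid function
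\[
  \phi_k(\tau):=\norm{D_\tau^k},\qquad\phi_{-k}(\tau):=2-\phi_k(\tau),\qquad k\in\N_0 .
\]
In terms of the shift $(E\phi)_k=\phi_{k+1}$, these differences are $\Delta^{2l}:=(E-2+E^{-1})^l$ and $\Delta^{2l+1}:=\frac12(E-E^{-1})\Delta^{2l}$. The following statement comprises \cite[Theorem 5.1 and Corollary 5.2]{AEMN}.

\begin{theorem}\label{th:disc}
Let $-B\in\B(\HH)$ be semi-dissipative, let $B$ have HC-index $m$, and let $c$ be given by \eqref{const}. Then
\begin{equation}\label{disc-exp}
  \norm{D_\tau^{m+1}}=1-(2m+1)!\,c\,\tau^{2m+1}+o(\tau^{2m+1})\qquad\text{for }\tau\to0+,
\end{equation}
with remainder $\cO(\tau^{2m+2})$ if $\dim\HH<\infty$. Moreover, $[\Delta^j\phi(\tau)]_{k=0}=\Phi_{(j)}(0)=\delta_0^j$ for $0\le j\le2m$, and
\[
  \frac{[\Delta^{2m+1}\phi(\tau)]_{k=0}}{\tau^{2m+1}}=\frac{\phi_{m+1}(\tau)-1}{\tau^{2m+1}}
  \ \xrightarrow{\ \tau\to0+\ }\ \Phi_{(2m+1)}(0)=-(2m+1)!\,c .
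\]
\end{theorem}

Before giving the proof in Subsection~\ref{sec:proof}, we show in the simplest case where the factor $(2m+1)!$ comes from.

\subsection{An example with index one}

\begin{example}
For $m=1$, the polynomial $g(s)=\frac12-s$ is orthogonal to the constants both on the interval $[0,1]$ and on the two points $\{0,1\}$. In both cases $q(z)=1+\frac z2$. The squared norm of $g$ is $\frac1{12}$ for the Lebesgue measure and $\frac12=3!\cdot\frac1{12}$ for the counting measure. For
\[
  B=\begin{bmatrix}0&\frac12\\-\frac12&1\end{bmatrix},\qquad C=\begin{bmatrix}0&0\\0&1\end{bmatrix},
\]
Corollary~\ref{cor:matrix} gives $\gamma=\frac12$. Hence $\norm{e^{-tB}}=1-\frac1{48}t^3+\cO(t^4)$ and $\norm{D_\tau^2}=1-\frac18\tau^3+\cO(\tau^4)$, in agreement with the explicit computation in \cite[Example 5.3]{AEMN}.
\end{example}

\subsection{Proof of Theorem~\ref{th:disc}}\label{sec:proof}

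\begin{proof}
For small $\tau$, the identity \eqref{energy-d} is \eqref{energy} for $U(\tau)=D_\tau^n$, with
\begin{equation}\label{data}
  h(z)=\frac1{1+z/2},\qquad b(z)=\log\frac{1+z/2}{1-z/2},\qquad\nu=\text{counting measure on }\{0,\dots,n-1\}.
\end{equation}
Take $n=m+1$, and let $g$ be the polynomial of degree at most $m$ with
\[
  g(j)=(-1)^j\binom mj\binom{2m}m^{-1},\qquad j=0,\dots,m .
\]
(These weights also occur in the proof of \cite[Lemma 5.5]{AEMN}.) From $\sum_j\binom mj^2=\binom{2m}m$ we get $\norm g_\nu^2=\binom{2m}m^{-1}$. The $m$-th difference of a polynomial $p$ of degree at most $m$ is the constant $p^{(m)}$, so
\[
  \sum_{j=0}^mg(j)\,p(j)=(-1)^mp^{(m)}\binom{2m}m^{-1}.
\]
This vanishes if $\deg p<m$. For $p=g$ it shows that $g^{(m)}=(-1)^m$, so $g$ has leading term $(-s)^m/m!$. Since $\gamma^2\binom{2m}m^{-1}=(2m+1)!\,c$, Lemma~\ref{lem:key} gives \eqref{disc-exp}, and Corollary~\ref{cor:matrix} gives the remainder for matrices.

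By Theorem~\ref{th:index}, $\phi_k(\tau)=1$ for $|k|\le m$. For $j\le2m$, only these values enter $[\Delta^j\phi(\tau)]_{k=0}$, which therefore equals $\delta_0^j$. The difference $\Delta^{2m+1}$ annihilates constants, and it involves in addition only $k=\pm(m+1)$, with the weights $\pm\frac12$. Hence $[\Delta^{2m+1}\phi(\tau)]_{k=0}=\phi_{m+1}(\tau)-1$. The remaining claims follow from \eqref{disc-exp} and Theorem~\ref{th:cont}.
\end{proof}

\subsection{An arbitrary number of steps}

Lemma~\ref{lem:key} is not tied to $n=m+1$. This leads to the following extension of \eqref{disc-exp}, which is not needed for the results above.

\begin{proposition}\label{prop:n}
In the setting of Theorem~\ref{th:disc}, we have for every fixed $n\in\N_0$
\[
  \norm{D_\tau^n}=1-c\,\tau^{2m+1}\prod_{i=-m}^m(n+i)+o(\tau^{2m+1})\qquad\text{for }\tau\to0+ .
\]
\end{proposition}

\begin{proof}
For $n\le m$ the norm equals $1$ and the product vanishes. For $n>m$ we use \eqref{data} and the discrete Chebyshev polynomial
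\[
  g(s):=\frac1{(2m)!}\sum_{i=0}^m(-1)^{m-i}\binom mi w(s+i),\qquad w(s):=\prod_{i=0}^{m-1}(s-i)(n+i-s).
\]
It is the $m$-th forward difference of $w/(2m)!$, so its leading term is $(-s)^m/m!$. Let $\deg p\le m$. Since $w$ vanishes at $0,\dots,m-1$ and at $n,\dots,n+m-1$, the substitution $l=j+i$ gives
\[
  \sum_{j=0}^{n-1}g(j)p(j)=\frac{(-1)^m}{(2m)!}\sum_{l=m}^{n-1}w(l)\sum_{i=0}^m(-1)^i\binom mi p(l-i)
  =\frac{(-1)^mp^{(m)}}{\binom{2m}m}\sum_{l=m}^{n-1}\binom lm\binom{n+m-1-l}m .
\]
The last sum equals $\binom{n+m}{2m+1}$, as it counts the subsets of $\{0,\dots,n+m-1\}$ with $2m+1$ elements according to their middle element $l$. Thus $g$ is orthogonal to the polynomials of lower degree, and $\norm g_\nu^2=\binom{n+m}{2m+1}\binom{2m}m^{-1}$. The claim follows from Lemma~\ref{lem:key}.
\end{proof}

At the time $t=n\tau$, the midpoint rule thus replaces the power $t^{2m+1}$ of the continuous expansion by $t\,(t^2-\tau^2)(t^2-4\tau^2)\cdots(t^2-m^2\tau^2)$ and keeps the constant $c$. Both polynomials are odd and monic of degree $2m+1$. This explains why the finite difference in Theorem~\ref{th:disc} recovers a derivative of arbitrarily high order from a scheme of order two.

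\section*{Conclusion}

The sharp short-time expansions for a bounded semi-dissipative system and for its midpoint discretization have been derived from one lemma, for every index and in any Hilbert space. In both cases the leading coefficient is the product of two factors. The factor $\gamma^2$ depends only on the operator. The other factor is the squared norm of the orthogonal polynomial of degree $m$ on the time interval or on the time grid. The boundedness of $B$ enters through the change of variables and the Taylor remainder, so unbounded generators are not covered by this argument.

\end{document}
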